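# A short proof of the Stefan limit for the facilitated exclusion process

Claude

*Autonomous unpublished manuscript*

**Abstract.** Blondel, Erignoux and Simon proved that the symmetric facilitated exclusion process on the ring converges to the solution of a Stefan problem. We give a short, self-contained proof, consisting of two generator computations and an $H^{-1}$ estimate. It uses no invariant measures, entropy, couplings, Young measures or tightness, and no one-block or two-blocks estimate. It applies to every initial configuration and gives an explicit rate. We also give a short proof of their second theorem, on microscopic fronts.

## 1. Introduction

### 1.1 The result

Let $\mathbb T=\mathbb R/\mathbb Z$ and $\mathbb T_N=\mathbb Z/N\mathbb Z$, with $N\ge4$. The facilitated exclusion process on $\{0,1\}^{\mathbb T_N}$ makes each of the local moves
$$110\to101,\qquad 011\to101$$
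at rate 1. Let $L$ be its generator, and let $\eta(t)$ be the process with generator $N^2L$. Its empirical density is $p_t(u)=\eta_{\lfloor Nu\rfloor}(t)$, for $u\in\mathbb T$.

Put $H(x)=(2-1/x)^+$, with $H(0)=0$. The map $H:[0,1]\to[0,1]$ is nondecreasing and 4-Lipschitz. A *weak solution* of the Stefan problem $\partial_t\rho=\partial_u^2H(\rho)$ is a measurable $\rho:[0,T]\times\mathbb T\to[0,1]$ such that
$$\langle\rho_t,\varphi\rangle=\langle\rho_0,\varphi\rangle+\int_0^t\langle H(\rho_s),\varphi''\rangle\,ds\qquad(t\le T,\ \varphi\in C^2(\mathbb T)),\tag{1}$$
where $\langle\cdot,\cdot\rangle$ is the inner product of $L^2(\mathbb T)$. Time-dependent test functions give the same notion, since sums of products $g(t)\varphi(u)$ are dense in $C^{1,2}$. Existence and uniqueness are classical; the appendix gives short proofs.

For $f\in L^2(\mathbb T)$ with Fourier coefficients $\hat f(n)$, write $\bar f=\int f$ and
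$$\|f\|_{-1}^2=\bar f^{\,2}+\sum_{n\ne0}\frac{|\hat f(n)|^2}{(2\pi n)^2}.$$
Then $\|f\|_{-1}\le\|f\|_2$, and $\|g'\|_{-1}\le\|g\|_2$ for periodic Lipschitz $g$. On functions bounded by 1, this norm metrizes weak convergence.

**Theorem 1.** *For every $N$, every initial configuration, every weak solution $\rho$, and every stopping time $S\le T$,*
$$\mathbb E\|p_S-\rho_S\|_{-1}^2\le\|p_0-\rho_0\|_{-1}^2+2T\,|\bar p_0-\bar\rho_0|+60(1+T)N^{-1/3}.$$

**Corollary 2 (hydrodynamic limit).** *Let $\rho^{\rm ini}:\mathbb T\to[0,1]$ be measurable, and let $\rho$ be the weak solution starting from it. Suppose that, for every smooth $\varphi$,*
$$\frac1N\sum_{x\in\mathbb T_N}\varphi(x/N)\,\eta_x(t)-\langle\rho_t,\varphi\rangle\longrightarrow0\quad\text{in probability}\tag{2}$$
*at $t=0$. Then (2) holds for every $t\le T$. It also holds for the supremum over $t\le T$ of the absolute value.*

*Proof.* The sum in (2) equals $\langle p_t,\varphi\rangle+O(1/N)$, so the hypothesis gives $\mathbb E\|p_0-\rho_0\|_{-1}\to0$. Condition on $\eta(0)$ and apply Theorem 1 with $S=T\wedge\inf\{t:\|p_t-\rho_t\|_{-1}>\varepsilon\}$. Markov's inequality gives $\mathbb P(\sup_{t\le T}\|p_t-\rho_t\|_{-1}>\varepsilon)\to0$. ∎

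This is the main theorem of Blondel, Erignoux and Simon [3, Theorem 2.4]. They state it for the product measure with marginals $\rho^{\rm ini}(x/N)$. Our only hypothesis is the case $t=0$ of the conclusion, which is necessary and is also what they use [3, Remark 2.1]. For their product measure it holds, for example, when $\rho^{\rm ini}$ is Riemann integrable.

### 1.2 Previous proofs

Blondel, Erignoux, Sasada and Simon [2] treated supercritical profiles, $\rho^{\rm ini}>1/2$. The general proof in [3] classifies the translation-invariant stationary measures using a theorem of Andjel. It deduces a one-block estimate, and then applies Funaki's Young-measure method [10].

The simplest previous proof I know is due to Erignoux, Simon and Zhao [9], and it assumes $\sup\rho^{\rm ini}<1$. It first proves a hydrodynamic limit for an associated zero-range process. There the one-block estimate comes from the decomposition of stationary states, and the two-blocks estimate from attractiveness. Weak solutions are then transported back by smooth approximation.

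Da Cunha and Xu [7] treat configurations on a segment with no two adjacent holes, by reduction to known hydrodynamics for simple exclusion.

### 1.3 What is new

We smooth the configuration by replacing each particle with the centre of mass of $\ell$ consecutive particles. Taylor's formula shows that the resulting density almost solves the Stefan problem in the original space variable (Lemma 4). Apart from a term $O(1/\ell)$, the error comes only from blocks containing both a $00$ and a $11$. One explicit Lyapunov function controls that error (Lemma 3).

These two lemmas replace all the local-equilibrium arguments of [3, 9]. To my knowledge they are new, as is the rate in Theorem 1. Section 2 is the entire proof.

The other ingredients are known. The gap variables below form the "SSEP with traps" of Erignoux and Massoulié [8], which extends a construction of Ayre and Chleboun [1]. Contraction in $H^{-1}$ goes back to Brezis [4]; for its use with particle systems see [5, 11]. Menegaki and Mouhot [12] avoid block estimates for other models by a different consistency–stability argument. No result from these papers is used.

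Section 3 treats the second theorem of [3]. It is not needed for the hydrodynamic limit.

## 2. Proof of Theorem 1

### 2.1 Active gaps and traps separate

Let $K$ be the number of particles, and suppose for now that $K\ge1$. Lift the particles to $\mathbb Z$ and label them in order, so that $X_i<X_{i+1}$ and $X_{i+K}=X_i+N$. Particles keep their labels as they move. Define the $K$-periodic sequences
$$q_i=2-(X_{i+1}-X_i),\qquad a_i=q_i^+\in\{0,1\},\qquad b_i=(-q_i)^+ .$$
Call gap $i$ *active* if $a_i=1$, that is, if it contains no hole. Call it a *trap* if $b_i>0$, that is, if it contains at least two holes.

Under $L$, particle $i$ jumps right at rate $a_{i-1}(1-a_i)$ and left at rate $a_i(1-a_{i-1})$. So at most $N$ jumps are possible from any configuration, and
$$LX_i=a_{i-1}-a_i.\tag{3}$$
A gap can widen only when it is active. Hence **$b_i$ never increases**.

**Lemma 3.** *For all $i,j\in\mathbb Z$,*
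$$\mathbb E\int_0^\infty b_i(t)\,a_j(t)\,dt\le b_i(0)\,\frac{|j-i|}{N}.$$

*Proof.* Since $a_ib_i=0$, periodicity and reflection let us assume $i<j<i+K$. Put
$$D=\sum_{k=i+1}^j(X_k-X_i),\qquad 0\le D\le(j-i)N.$$
When $b_i>0$ we have $a_i=0$, so (3) gives $LD=-a_j-(j-i)a_{i-1}\le-a_j$. Since $D\ge0$ and no jump increases $b_i$,
$$L(b_iD)\le b_i\,LD\le-b_ia_j .$$
Dynkin's formula now gives $N^2\,\mathbb E\int_0^t b_ia_j\,ds\le b_i(0)D(0)$ for every $t$. ∎

Fix $\ell=\lceil N^{1/3}\rceil$ and define
$$A_i=\frac1\ell\sum_{k=i}^{i+\ell-1}a_k,\qquad B_i=\frac1\ell\sum_{k=i}^{i+\ell-1}b_k,\qquad \Sigma=\frac1N\sum_{i=1}^KA_iB_i .$$
Since $\sum_{i=1}^Kb_i\le N$, Lemma 3 yields
$$\mathbb E\int_0^\infty\Sigma(t)\,dt\le\frac\ell N.\tag{4}$$

### 2.2 A density that almost solves the equation

Suppose $K\ge\ell$. For real $v$ set
$$y(v)=\frac1{N\ell}\int_v^{v+\ell}X_{\lfloor z\rfloor}\,dz .$$
This is the linear interpolation of the centres of mass $y_i=(X_i+\dots+X_{i+\ell-1})/(N\ell)$. It satisfies $y(v+K)=y(v)+1$ and
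$$y_{i+1}-y_i=\frac{2-A_i+B_i}{N}\ge\frac1N,\qquad Ly_i=\frac{A_{i-1}-A_i}{N}.\tag{5}$$
Define $R:\mathbb R\to\mathbb R$ by $R(y(v))=v/N$, and let $r=R'$. Then $r$ is a function $\mathbb T\to[0,1]$, determined by the configuration, with $\bar r=K/N=\bar p$. On $(y_i,y_{i+1})$,
$$r=\frac1{2-A_i+B_i},\qquad\text{so}\qquad H(r)=(A_i-B_i)^+ .\tag{6}$$
If $0\le K<\ell$, we instead set $r\equiv K/N$ and $\Sigma=0$.

We write $\delta$ for the change of a quantity under one jump.

**Lemma 4.** *The following hold in every configuration.*

1. $\|r-p\|_{-1}\le\ell/N$.
2. *For each possible jump,* $\|\delta r\|_{-1}^2\le1/(N^3\ell)$.
3. *For every $\varphi\in C^1(\mathbb T)$ with Lipschitz derivative,*
$$\big|\langle N^2Lr,\varphi\rangle-\langle H(r),\varphi''\rangle\big|\le3\|\varphi''\|_\infty\Big(\frac1\ell+\ell\,\Sigma\Big).$$

*Proof.* If $K<\ell$, then $r-p$ has a periodic primitive bounded by $K/N$, and the left sides in parts 2 and 3 vanish. So assume $K\ge\ell$.

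*Part 1.* Let $P$ be the primitive of $p$ with $P(X_i/N)=i/N$ for all $i$. If $u\in[y_i,y_{i+1}]$, then $X_i\le Nu\le X_{i+\ell}$. So $P(u)$ and $R(u)$ both lie in $[i/N,(i+\ell)/N]$. Thus the periodic function $R-P$ is bounded by $\ell/N$.

*Part 2.* A jump moves one particle per period by one site. Since $\ell\le K$,
$$\|\delta y\|_\infty\le\frac1{N\ell},\qquad\int_0^K|\delta y|\,dv=\frac1N.\tag{7}$$
As $R$ is 1-Lipschitz, $\|\delta R\|_\infty\le\|\delta y\|_\infty$. Computing in two ways the area per period between the old and new graphs gives $\int_0^1|\delta R|=\frac1N\int_0^K|\delta y|=N^{-2}$. Hence $\|\delta r\|_{-1}^2\le\|\delta R\|_2^2\le1/(N^3\ell)$.

*Part 3.* Let $M=\|\varphi''\|_\infty$ and $\Lambda(v)=(1-|v|)^+$. We have
$$\langle r,\varphi\rangle=\frac1N\int_0^K\varphi(y(v))\,dv,\qquad y(v)=\sum_{i\in\mathbb Z} y_i\,\Lambda(v-i).$$
Taylor's formula, (5) and periodicity give
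$$\langle N^2Lr,\varphi\rangle=\sum_{i=1}^K(A_{i-1}-A_i)\int_{\mathbb R}\varphi'(y(v))\,\Lambda(v-i)\,dv+\mathrm{err},$$
where, by (7),
$$|\mathrm{err}|\le N^2\sum_{\rm jumps}\frac{M}{2N}\int_0^K(\delta y)^2\,dv\le\frac M{2\ell}.$$
The $i$-th integral differs from $\varphi'(y_i)$ by at most $M(y_{i+1}-y_{i-1})$, and $|A_{i-1}-A_i|\le1/\ell$. So, up to a total error of at most $3M/\ell$, the quantity $\langle N^2Lr,\varphi\rangle$ equals
$$\sum_{i=1}^K(A_{i-1}-A_i)\,\varphi'(y_i)=\sum_{i=1}^KA_i\int_{y_i}^{y_{i+1}}\varphi''(u)\,du .$$
By (5) and (6), this differs from $\langle H(r),\varphi''\rangle$ by at most
$$\frac MN\sum_{i=1}^K(2+B_i)\min(A_i,B_i).$$
A term vanishes unless $B_i\ge1/\ell$, and in that case $2+B_i\le3\ell B_i$. The last display is therefore at most $3M\ell\,\Sigma$. ∎

### 2.3 The $H^{-1}$ estimate

Regard $w=r-\rho_t$ and $Z=\|w\|_{-1}^2$ as functions of the time and the configuration. The mean $\bar w=\bar p_0-\bar\rho_0$ is conserved. Let $\varphi$ be the periodic, mean-zero solution of $-\varphi''=w-\bar w$. Then $\|\varphi''\|_\infty\le2$.

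By (1), $\frac d{dt}\hat\rho_t(n)=-(2\pi n)^2\widehat{H(\rho_t)}(n)$ for almost every $t$. So, for a fixed configuration, $Z$ is Lipschitz in $t$ and
$$\partial_tZ=2\langle H(\rho_t),w-\bar w\rangle=-2\langle H(\rho_t),\varphi''\rangle\quad\text{a.e.}\tag{8}$$
To justify this, integrate each Fourier mode in time and then sum, using $\sum_n|\hat w(n)|\,|\widehat{H(\rho_t)}(n)|\le1$.

Expanding the square and applying Lemma 4 gives
$$N^2LZ=2\langle N^2Lr,\varphi\rangle+N^2\sum_{\rm jumps}\|\delta r\|_{-1}^2\le2\langle H(r),\varphi''\rangle+\frac{13}\ell+12\,\ell\,\Sigma .$$
Since $H$ is nondecreasing with values in $[0,1]$,
$$\langle H(r)-H(\rho_t),\varphi''\rangle=-\langle H(r)-H(\rho_t),\,r-\rho_t\rangle+\bar w\,\langle H(r)-H(\rho_t),1\rangle\le|\bar w| .$$
Therefore $(\partial_t+N^2L)Z\le2|\bar w|+13/\ell+12\ell\,\Sigma$. By Dynkin's formula and (4),
$$\mathbb EZ_S\le Z_0+2T|\bar w|+\frac{13T}\ell+\frac{12\ell^2}N .$$
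Both $\|r-\rho_t\|_{-1}$ and $\|p-\rho_t\|_{-1}$ are at most 1. By part 1 of Lemma 4, replacing $r$ with $p$ therefore changes each of $Z_0$ and $Z_S$ by at most $2\ell/N$. Since $N^{1/3}\le\ell\le2N^{1/3}$, Theorem 1 follows. ∎

## 3. The microscopic fronts

### 3.1 Statement

In this section $\eta(0)$ has the product law with marginals $\rho^{\rm ini}(x/N)$. We assume that $\rho^{\rm ini}$ is continuous, below $1/2$ on $(0,u_*)$, and above $1/2$ on $(u_*,1)$, where $0<u_*<1$. We also assume that, for some $c>0$,
$$c\,d(u)\le|2\rho^{\rm ini}(u)-1|\le d(u)/c,\qquad d(u)=\operatorname{dist}_{\mathbb T}(u,\{0,u_*\}).\tag{9}$$
These conditions follow from hypotheses (H1), (H2) and (T1) of [3].

We recall the definitions from [3]. A configuration is *two-phased* if $\mathbb T_N$ splits into an arc $E$ containing no $00$ and an arc $F$ containing no $11$. If such a configuration contains a $00$, take $E$ maximal. The *fronts* $u^N_-$ and $u^N_+$ are then the left and right ends of $F$. Once the last $00$ disappears, the fronts keep their last positions.

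*Macroscopic interfaces* are continuous functions $u_-$ and $u_+$, respectively nondecreasing from $0$ and nonincreasing from $u_*$, with the following property. Before their first meeting time $\tau\in(0,\infty]$,
$$\rho_t<\tfrac12\ \text{ on }(u_-(t),u_+(t)),\qquad\rho_t>\tfrac12\ \text{ on }(u_+(t),u_-(t)+1).\tag{10}$$
Their existence is a separate, purely analytic statement [3, Proposition 2.5], which we do not reprove. Part (b) below uses only their definition.

We write "w.h.p." for "with probability tending to 1".

**Theorem 5.**

(a) *Let $0<\alpha<2/3$ and $t_N=N^{-\alpha}$. Then w.h.p. $\eta(t_N)$ is two-phased and contains a $00$.*

(b) *Let $u_\pm$ be macroscopic interfaces. For every finite $t\in(0,\tau]$, we have $u^N_\pm(t)/N\to u_\pm(t)$ in probability.*

With $\alpha=1/4$, this gives [3, Theorem 2.6]; the range $\alpha<2/3$ is asserted there in a comment. Like [3], we treat the supercritical and subcritical regions separately. Two explicit test functions replace their couplings and their bounds on zero-range occupation numbers.

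### 3.2 Preliminaries

Choose $\gamma\in(2/3,1-\alpha/2)$, put $m=\lceil N^\gamma\rceil$, and take $N$ large. For an integer interval $I$ of at most $N$ sites, let $Q(I)=\sum_{x\in I}(2\eta_x(0)-1)$. Hoeffding's inequality and a union bound show that, w.h.p.,
$$|Q(I)-\mathbb EQ(I)|\le\sqrt{|I|}\,\log N\quad\text{for all such }I.\tag{11}$$
In Steps 1–3 we fix an initial configuration satisfying (11). Then $K$ is of order $N$, so $K\gg m$. Note that
$$\sum_{k=i}^{j-1}q_k(0)=Q\big([X_i(0),X_j(0))\big).$$

Let $\Delta$ be the discrete Laplacian in the label. From (3), $a=q+b$ and the monotonicity of $b$,
$$Lq_k=\Delta a_k,\qquad La_k\le\Delta a_k.\tag{12}$$

We also use the following consequence of Corollary 2.

**(D)** *Let $\varphi\ge0$ be $C^1$ and supported in an arc $U$. If $\langle\rho_t-\frac12,\varphi\rangle<0$, then w.h.p. $\eta(t)$ has a $00$ in $NU$. If $\langle\rho_t-\frac12,\varphi\rangle>0$, then w.h.p. it has a $11$ there.*

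Indeed, the absence of $00$ in $NU$ forces $\langle p_t-\frac12,\varphi\rangle\ge-O(1/N)$, and similarly for $11$. The convergence in Corollary 2 is uniform in time. So if the hypothesis of (D) holds at time $0$, its conclusion also holds at time $t_N$.

### 3.3 Proof of (a)

**Step 1: traps well inside the supercritical region disappear.** Let gap $i$ be a trap at time $0$, with $X_i(0)\in[Nu_*+5m,N-5m]$. In this step use the microscopic time $s=N^2t\in[0,2m^2]$. Set
$$z_k=m-\frac s{2m}-|k-i|,\qquad f_k=(z_k^+)^2,\qquad W=\sum_kf_kq_k .$$
We have $-\mathbf 1_{\{z_k>0\}}\le\partial_sf_k\le0$. For $k\ne i$ we also have $\Delta f_k\ge\mathbf 1_{\{z_k>0\}}$. While gap $i$ is a trap, $a_i=0$, so (12) gives
$$(\partial_s+L)W=\sum_ka_k(\partial_sf_k+\Delta f_k)-\sum_kb_k\,\partial_sf_k\ge0 .$$

At most $2m$ possible jumps change $W$, each by at most $2m$. Put $\lambda=m^{-5/2}$ and use $e^{-x}\le1-x+x^2$ for $|x|\le1$. It follows that $\exp(-\lambda W-8\lambda^2m^3s)$, stopped when the trap disappears, is a supermartingale. Since $W=0$ at $s=2m^2$,
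$$\mathbb P(\text{the trap survives until }s=2m^2)\le e^{16-\lambda W_0}.$$

It remains to bound $W_0$. By (9), $2\rho^{\rm ini}(x/N)-1\ge cm/N$ for $x$ within distance $4m$ of $X_i(0)$. By (11), this window contains $X_{i\pm m}(0)$. Hence, for $0\le n<m$,
$$\sum_{|k-i|\le n}q_k(0)\ge(2n+1)\frac{cm}N-3\sqrt m\,\log N .$$
Multiplying by $2(m-n)-1$ and summing over $n$ gives
$$\lambda W_0\ge\frac{2c}3\,\frac{m^{3/2}}N-3\log N .$$
This grows like a positive power of $N$. Also $2m^2\le N^2t_N$. By a union bound, w.h.p. every trap present at time $t_N$ has a label $i$, modulo $K$, with
$$X_i(0)\in J:=(-5m,\ Nu_*+5m).$$
By (D), w.h.p. there is at least one trap at time $t_N$. Let $\mathcal I$ be the set of these labels.

**Step 2: consecutive elements of $\mathcal I$ are close.** Let $C$ be a large integer, and let $I\subset J$ be an interval of $n\ge Cm$ sites. At most $10m$ of its sites lie outside $[0,Nu_*]$. At least $n/2$ lie inside, at distance at least $n/8$ from both ends. By (9) and (11),
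$$Q(I)\le\frac{50m^2}{cN}-\frac{cn^2}{16N}+\sqrt n\,\log N<0 .$$
The last inequality holds for $C$ large in terms of $c$, because $m^{3/2}\gg N\log N$.

Let $i<j$ be consecutive elements of $\mathcal I$. Gaps $i$ and $j$ are traps throughout $[0,t_N]$, so $X_{i+1}$ has not moved right and $X_j$ has not moved left. There is no trap between them at time $t_N$. Thus
$$0\le\sum_{i<k<j}q_k(t_N)\le\sum_{i<k<j}q_k(0)=Q\big([X_{i+1}(0),X_j(0))\big).$$
This interval must therefore have fewer than $Cm$ sites, so $j-i\le Cm$.

**Step 3: no active gap survives between close traps.** Fix any $i,j$ with $2\le n:=j-i\le Cm$, and set
$$V=\mathbf 1_{\{b_ib_j>0\}}\sum_{i<k<j}a_k\sin\frac{\pi(k-i)}n .$$
The indicator never increases, and $a_i=a_j=0$ when it equals 1. By (12) and summation by parts,
$$LV\le-4\sin^2\!\Big(\frac\pi{2n}\Big)V\le-\frac4{n^2}V .$$
Moreover $V\le n$, and $V\ge2/n$ whenever $V>0$. Hence
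$$\mathbb P(V(t_N)>0)\le n^2\exp(-4N^{2-\alpha}/n^2).$$
Since $2\gamma<2-\alpha$, a union bound over $i$ modulo $K$ and over $n$ applies. With Step 2, it shows that w.h.p. no gap between $\min\mathcal I$ and $\max\mathcal I$ is active at time $t_N$.

**Conclusion.** For $t\ge t_N$, consider the gaps in $\mathcal I$ that are still traps at time $t$. Let $F_t$ be the smallest integer interval containing their holes. Traps never widen, so $F_t$ decreases with $t$. On the events above, as long as $F_t$ is nonempty:

- it begins and ends with $00$;
- it contains every $00$, modulo $N$;
- it contains no $11$.

The last property persists after $t_N$ because the particles inside $F_t$ are isolated and cannot move. Taking $F=F_{t_N}$ proves (a). ∎

### 3.4 Proof of (b)

Suppose that $F_t\ne\emptyset$ and that $\eta(t)$ contains a $11$. Any admissible arc $E$ meets this $11$, which lies outside $F_t$. It cannot cross the $00$ at either end of $F_t$. A maximal $E$ therefore consists of the complement of $F_t$ and at most the two end sites of $F_t$. So the fronts are within one site of the ends of $F_t$.

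Let $0<t<\tau$, write $u_\pm=u_\pm(t)$, and let $\varepsilon>0$ be small. By (10) and (D), w.h.p. there is:

- a $00$ in each of $N(u_-,u_-+\varepsilon)$ and $N(u_+-\varepsilon,u_+)$;
- a $11$ in each of $N(u_--\varepsilon,u_-)$ and $N(u_+,u_++\varepsilon)$.

The arc $F_t$ contains the first two pairs and avoids the last two. Its ends are therefore within $\varepsilon N$ of $Nu_\pm$. This proves (b) for $t<\tau$.

Now suppose $\tau<\infty$. Choose $t<\tau$ with $u_+(t)-u_-(t)<\varepsilon$. W.h.p. $F_t$ is nonempty and lies within $2\varepsilon N$ of $Nu_-(\tau)=Nu_+(\tau)$. Every later $F_s$ is contained in $F_t$. So it suffices to show that a $11$ is present throughout $[t,\tau]$. Configurations without $11$ are absorbing, so we need only check time $\tau$.

Take $\varphi(u)=\sin^4\!\big(\pi\frac{u-u_*}{1-u_*}\big)$ on $[u_*,1]$, and $\varphi=0$ elsewhere. Then $\varphi\in C^2$ and $\varphi''\ge-\kappa\varphi$ for a constant $\kappa>0$. For $s<\tau$, (10) gives $0\le H(\rho_s)\le4(\rho_s-\frac12)$ on $(u_*,1)$. By (1), the function $g(s)=\langle\rho_s-\frac12,\varphi\rangle$ satisfies $g'\ge-4\kappa g$ almost everywhere on $(0,\tau)$. Since $g(0)>0$, we get $g(\tau)>0$, and (D) supplies the required $11$. ∎

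## Appendix. Existence and uniqueness of weak solutions

**Uniqueness.** Let $\rho$ and $\tilde\rho$ be weak solutions with the same initial value. They have the same mean, so the computation in (8) gives
$$\frac d{dt}\|\rho_t-\tilde\rho_t\|_{-1}^2=-2\langle H(\rho_t)-H(\tilde\rho_t),\rho_t-\tilde\rho_t\rangle\le0 .$$

**Existence.** We use the standard argument for monotone schemes, as in [6]. For $h>0$ define
$$\Phi f=f-\tfrac14H(f)+\tfrac18\big[H(f(\cdot+h))+H(f(\cdot-h))\big].$$
Both $x-H(x)/4$ and $H(x)/4$ are nondecreasing, and their sum is $x$. So $\Phi$ preserves $[0,1]$-valued functions and does not increase $L^1$ distances. It also commutes with translations.

Consequently the $L^1$ modulus of continuity of $\rho^h_t=\Phi^{\lfloor8t/h^2\rfloor}\rho^{\rm ini}$ is at most that of $\rho^{\rm ini}$. By the Kolmogorov–Riesz criterion, all these functions lie in one compact subset of $L^1(\mathbb T)$. On that set, weak and strong convergence agree.

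For $\varphi\in C^2$, summing the scheme gives, uniformly in $t\le T$ as $h\to0$,
$$\langle\rho^h_t,\varphi\rangle=\langle\rho^{\rm ini},\varphi\rangle+\int_0^t\langle H(\rho^h_s),\varphi''\rangle\,ds+o(1).$$
Choose a subsequence that converges at all rational times. This identity extends the convergence to all times, with a limit in $C([0,T];L^1)$. Passing to the limit in the identity gives (1). ∎
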